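\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Automorphisms of valued fields and $p$-adic monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
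\maketitle
\tableofcontents

\section*{Introduction}
This article gives a short proof of the $p$-adic local monodromy theorem, in
which the work is done by the automorphisms of one large valued field of
characteristic $p$.

\subsection{}\label{setting}
Let $K$ be a complete discretely valued field of characteristic $0$ with
perfect residue field $k$ of characteristic $p$. The Robba ring $\sR=\sR_K$
consists of the Laurent series in $z$ over $K$ which converge on some annulus
$\rho<|z|<1$. Put $D=z\,d/dz$ and $\sR_{\bar K}=\sR\otimes_K\bar K$. A
\emph{differential module} is a finitely presented module with a
$D$-connection. Such a module is free \cite[\S6]{Cr}.

The elements of $\sR$ with integral coefficients form a henselian discrete
valuation ring $\sO^\dagger$ with residue field $F=k((z))$. A finite separable
extension $F'/F$ therefore lifts to a finite \'etale extension $\sO'$ of
$\sO^\dagger$. The ring $\sR'=\sR\otimes_{\sO^\dagger}\sO'$ is a Robba ring in
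a new variable, over an unramified extension $K'$ of $K$, and derivations and
Frobenius lifts extend to it \cite{Ma,T1}.

Let $q$ be a power of $p$, and let $\sigma$ be a continuous automorphism of
$\bar K$ which induces the $q$-Frobenius on $K_0=W(k)[1/p]$. Put
$\varphi(\sum c_iz^i)=\sum\sigma(c_i)z^{qi}$. A differential module $M$
\emph{admits a Frobenius structure} if $\varphi^*M\cong M$ over $\sR_{\bar K}$
for some $q$ and $\sigma$. Crew's conjecture is the following statement.

\begin{thm}[Andr\'e, Kedlaya, Mebkhout]\label{mono}
Let $M$ be a differential module over $\sR$ which admits a Frobenius structure.
There is a finite separable extension $F'/F$ such that
$M\otimes_\sR\sR'[\log z]$ has a horizontal basis.
\end{thm}

We also prove the tannakian form of this result, \cite[7.1.1]{An}: the group
attached to these modules is $\sI\times\bG_a$, where $\sI$ is the inertia group
of $F$, and its wild subgroup is the wild inertia group $\sP$
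(Theorem~\ref{main}).

\subsection{}
The existing proofs are of two kinds. Those of Andr\'e \cite{An} and Mebkhout
\cite{Me}, and the later version in \cite[Ch.~22]{K3}, rest on the theory of
Christol and Mebkhout. They need the decomposition by $p$-adic slopes, the
theory of exponents with the $p$-adic Fuchs theorem, and the theory of
equations of rank one.

Kedlaya's proof \cite{K1,K2} classifies Frobenius modules over an extended
Robba ring, descends the slope filtration to $\sR$, and applies Tsuzuki's
theorem on the unit-root case \cite{T1}. Ansch\"utz, Bosco, Le Bras,
Rodr\'iguez Camargo and Scholze \cite{ABLRS} have given a geometric proof of
this second kind. It combines the classification of vector bundles on the
Fargues--Fontaine curve with a theory of analytic de Rham stacks.

We keep Kedlaya's starting point, which is to look for eigenvectors of
Frobenius over an extended Robba ring, but we use none of the theorems just
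listed. Besides \ref{setting} and textbook valuation and ramification theory,
we quote two things. One is the basic algebra of the extended rings
($B_1$--$B_3$ in \ref{rings}), which involves neither Frobenius nor modules.
The other is the inequality $u_{i+1}\ge pu_i$ between the ramification breaks
of a cyclic $p$-extension in characteristic $p$.

\subsection{}
Let $L$ be the field of Hahn series in $z$ with real exponents, and $\sB$ its
extended Robba ring. The proof has three steps.

\smallskip
1) \emph{After normalizing the Frobenius $\Phi$, the space
$S=(M\otimes\sB)^{\Phi=1}$ is nonzero and finite-dimensional} (\S\ref{s3}). We
write down a generic fixed vector $x$ with poles, and find an automorphism $g$
of $L$ which moves $x$ but not its polar part. Then $gx-x$ is a nonzero element
of $S$.

2) \emph{Inertia acts on $S$ through a finite group}
(\S\S\ref{s4}--\ref{s5}). By Taylor's formula, every automorphism of $L$ which
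moves $z$ only slightly acts on $S$. This bounds the ramification of $S$, and a
$p$-adic representation of $\sI$ with bounded ramification has finite image.

3) \emph{The inertia invariants of $S$ are horizontal} (\S\ref{s5}). This is
seen by differentiating the same action.

\smallskip
The only analytic fact about the connection used for Theorem \ref{mono} is that
its Taylor series has a positive radius of convergence.

\subsection{}
Several ingredients are borrowed. The statement of Theorem \ref{fixed} follows
from the classification theorems of \cite{K2,FF}. Our proof of it is suggested
by Colmez's count of dimensions \cite{Co}, and by the argument of Fargues and
Scholze which plays a perfectoid disc against the affine line
\cite[II.2.14]{FS}. Lemma \ref{twist} and its method are due to Kedlaya
\cite{K1,K2}; see also \cite{HP}. Lemma \ref{aut}~c) and Proposition \ref{inv}
are variants of Ax's theorem \cite{Ax}. Proposition \ref{bounded} adapts the
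description of ramification by discs in \cite{AS}. Proposition \ref{sen} is an
analogue of a theorem of Sen and uses his abelian subquotients \cite{Sen};
compare \cite{W}. Taylor's formula turns connections into group actions in
\cite{AD} and underlies \cite{ABLRS}. What appears to be new is the use of the
automorphisms of $L$ to carry out steps 1) and 2).

\section{A valued field with many automorphisms}\label{s1}

\subsection{Notation}
Let $L=\bar k((z^{\R}))$ be the field of Hahn series, with valuation $v(z)=1$
and absolute value $|x|=p^{-v(x)}$. It is algebraically closed and spherically
complete, with value group $\R$ and residue field $\bar k$ \cite{Po}.

By a \emph{subfield} we always mean a closed perfect subfield of $L$ containing
$\bar k$. For a subfield $E$, we write $E\langle w\rangle$ for the smallest
subfield containing $E$ and $w$, and $E^a$ for the smallest algebraically closed
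subfield containing $E$. We write $d(x,E)$ for the distance from $x$ to $E$, and
$\Aut_E$ for the group of isometric automorphisms of $L$ which are trivial on
$E$.

Passing from $E$ to $E\langle w\rangle^a$ adds at most one dimension to the
$\Q$-span of $v(E^\times)$. We call $E$ \emph{small} if $v(E^\times)$ is
countable. Every countable subset of $L$ thus lies in a small algebraically
closed subfield.

\subsection{Conjugates}

\begin{lemma}\label{aut}
a) Every isometric $\bar k$-embedding into $L$ of a field between $\bar k$ and
$L$ extends to an element of $\Aut_{\bar k}$.

b) Let $C$ be an algebraically closed subfield. If $|x'-x|<d(x,C)$, then
$x'=gx$ for some $g\in\Aut_C$.

c) For every subfield $E$ and $x\in L$, we have
$d(x,E)\le\sup_{g\in\Aut_E}|gx-x|$.
\end{lemma}

\begin{proof}
a) Take a maximal isometric extension $\iota:E\to L$. Then $E$ is complete, and
hence algebraically closed, because its valuation extends uniquely to algebraic
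extensions. Suppose that $x\notin E$. Since polynomials over $E$ split, we can
extend $\iota$ to $E(x)$ as soon as we have $y\in L$ with
$|y-\iota a|=|x-a|$ for all $a\in E$.

If $|x-a|$ has no minimum, take $y$ in the intersection of the nested closed
discs with centres $\iota a$ and radii $|x-a|$. If it has a minimum at $a_0$,
then $|x-a_0|\notin|E|$, because $E$ and $L$ have the same residue field; take
$y=\iota a_0+x-a_0$. Hence $E=L$. Finally $\iota L=L$, because a spherically
complete field has no proper immediate extension.

b) We have $|x'-a|=|x-a|$ for all $a\in C$. So $x\mapsto x'$ defines an
isometric $C$-embedding of $C(x)$, and a) applies.

c) Let $\Delta$ be larger than the supremum. By b), $d(x,E^a)<\Delta$. Choose
$y$ in a finite Galois extension $E'$ of $E$ with $|x-y|<\Delta$. By a), all
conjugates of $y$ are within $\Delta$ of $y$. If $\alpha\in E'$ has trace $1$,
then $|\mathrm{Tr}(\alpha y)-y|\le|\alpha|\Delta$. Since $E$ is perfect, we may
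replace $\alpha$ by $\alpha^{1/p^j}$, whose absolute value tends to $1$. Hence
$d(x,E)\le\Delta$.
\end{proof}

\section{Extended Robba rings and their invariants}\label{s2}

\subsection{Review}\label{rings}
Consider the ring of Witt vectors $f=\sum_{i\gg-\infty}p^i[x_i]$ with $(x_i)$
bounded in $L$. For $r>0$ put $|f|_r=\max_ip^{-i}|x_i|^r$. For a compact
interval $J\subset(0,\infty)$, let $B_J$ be the completion for the norm
$\|f\|=\max_{r\in J}|f|_r$. Put
\[
B_{(0,r]}=\varprojlim_{s\to0}B_{[s,r]},\qquad
\sB=\varinjlim_{r\to0}B_{(0,r]}.
\]
The map $[x]\mapsto[x^q]$ induces isomorphisms $\varphi:B_{qJ}\to B_J$, with
$|\varphi f|_r=|f|_{qr}$, and an automorphism of $\sB$. The group
$\Aut_{\bar k}$ acts isometrically and commutes with $\varphi$. For a subfield
$E$, let $B_{E,J}\subset B_J$ be the closure of the ring of sums with all
$x_i\in E$. Any finite subset of $B_J$ lies in $B_{E,J}$ for some small $E$.

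We use the following analogues of the classical facts on functions on annuli.

\smallskip
$B_1)$ The norms $|\cdot|_r$ are multiplicative, and $\log|f|_r$ is convex in
$r$. Restriction to a subinterval is injective. If $J\cap J'\neq\emptyset$,
then $B_J\cap B_{J'}=B_{J\cup J'}$ inside $B_{J\cap J'}$
\cite[\S\S4.1, 4.2, 5.2]{KL}.

$B_2)$ The ring $B_J$ is a principal ideal domain. Its maximal ideals are the
ideals $(p-[a])$ with $|a|^r=p^{-1}$ for some $r\in J$; we call $r$ the
\emph{radius}. The quotient $\theta:B_J\to\Omega$ is an algebraically closed
valued field of characteristic $0$, with $|\theta f|\le|f|_r$ and
$|\theta[x]|=|x|^r$. Every sequence $(\omega_j)_{j\ge0}$ in $\Omega$ with
$\omega_{j+1}^p=\omega_j$ has the form $(\theta[x^{1/p^j}])$ with $x\in L$
\cite[\S2.2 and Thm.~2.5.1]{FF}.

$B_3)$ The ring $\sB$ is a B\'ezout domain \cite[Thm.~2.9.6]{K2}. The sums
$\sum_{i\ge0}p^i[x_i]$ with $p^{-i}|x_i|^r\to0$ for some $r>0$ form a henselian
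discrete valuation ring $W^\dagger\subset\sB$ with residue field $L$
\cite[\S2.1]{K2}.

\smallskip
By $B_2)$, every element of $\Omega$ has the form $\theta[x]$, and there is
$\varepsilon\ne1$ with $\theta[\varepsilon]=1$.

\subsection{First consequences}
The Teichm\"uller map is additive modulo $p$ on the valuation ring of $L$. By
homogeneity,
\begin{equation}\label{add}
\big|[x\pm y]-([x]\pm[y])\big|_r\le p^{-1}\max(|x|,|y|)^r.
\end{equation}
Let $J$ have positive length, and let $0\ne f\in B_{E,J}$. The function $|f|_r$
is continuous and positive on $J$. So a sufficiently close finite sum
$\sum p^i[x_i]$, with $x_i\in E$, has the same norms as $f$:
\begin{equation}\label{np}
-\log_p|f|_r=\min_i\,(i+r\,v(x_i))\qquad(r\in J).
\end{equation}
The slopes of this piecewise affine function are called the \emph{slopes of $f$
on $J$}. \emph{They lie in $v(E^\times)$.} Away from the break points, let
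$\ord_rf$ be the integer $i$ which gives the minimum; it is additive in $f$.
For a unit $u$ the function \eqref{np} is both concave and convex, so $\ord_ru$
is constant. This defines a homomorphism $\ord:\sB^\times\to\Z$ with
$\ord\varphi(u)=\ord u$.

\begin{lemma}\label{basic}
a) The element $[1+u]$ tends to $1$ in $B_J$ as $u\to0$.

b) We have $\sB^{\varphi=1}=\Q_q:=W(\mathbf F_q)[1/p]$.

c) Let $0\ne\delta\in\sB$ and $\varphi\delta=u\delta$ with $u\in\sB^\times$.
For all small $r$ outside a countable set, $B_{[r,qr]}/(\delta)$ has length
$\ord u$. In particular $\ord u\ge0$, with equality only if $\delta$ is a unit.
\end{lemma}

\begin{proof}
a) Fix $j$. For small $u$, \eqref{add} gives $\|[1+u^{1/p^j}]-1\|\le p^{-1}$.
Raising to the power $p^j$ gives $\|[1+u]-1\|\le p^{-j-1}$.

b) Let $f\ne0$ be fixed. The convex function $\log|f|_r$ is invariant under
$r\mapsto r/q$, so it is constant. By \eqref{np} we may multiply $f$ by a power
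of $p$ to get $|f|_r=1$. By \eqref{add} and \eqref{np} there is $c\in\bar k$
with $|f-[c]|_r<1$ for one $r$. By convexity this holds for all small $r$.
Applying $\varphi$ shows that $c^q=c$. Now repeat with $f-[c]$.

c) The integer $\ord_s(p-[a])$ jumps from $0$ to $1$ as $s$ crosses the radius
of $p-[a]$. Factor $\delta$ using $B_2)$. If $\delta$ has no zero of radius $r$
or $qr$, the length is
$\ord_{qr}\delta-\ord_r\delta=\ord_r\varphi\delta-\ord_r\delta=\ord u$.
\end{proof}

\subsection{Invariants and expansions}

\begin{prop}\label{inv}
Let $E$ be a subfield, and let $H\subset\Aut_E$ be a subgroup such that
$d(x,E)\le\sup_{g\in H}|gx-x|$ for all $x\in L$. Then $B_J^H=B_{E,J}$. In
particular this holds for $H=\Aut_E$.
\end{prop}

\begin{proof}
Let $f\ne0$ be invariant. Choose a finite sum $f'=\sum p^i[x_i]$ within
$\|f\|/p$ of $f$. For $g\in H$ we have $\|gf'-f'\|\le\|f\|/p$. By \eqref{add},
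also $\|\sum p^i[gx_i-x_i]\|\le\|f\|/p$. Hence
$p^{-i}d(x_i,E)^r\le\|f\|/p$ for all $i$ and all $r\in J$.

Choose $y_i\in E$ with $|y_i|\le|x_i|$ and
$\|p^i[x_i-y_i]\|\le\|f\|/\sqrt p$. By \eqref{add}, the invariant element
$f-\sum p^i[y_i]$ has norm at most $\|f\|/\sqrt p$. Iterating gives
$f\in B_{E,J}$. The last assertion follows from \ref{aut}~c).
\end{proof}

\begin{prop}\label{exp}
Let $E$ be a subfield, and let $v(w)$ lie outside the $\Q$-span of
$v(E^\times)$. Every $f\in B_{E\langle w\rangle,J}$ has a unique convergent
expansion
\[
f=\sum_{a\in\Z[1/p]}f_a[w^a],\qquad f_a\in B_{E,J},
\]
and $|f|_r=\max_a|f_a[w^a]|_r$.
\end{prop}

\begin{proof}
In a finite sum $\sum x_aw^a$ with $x_a\in E$, the nonzero terms have distinct
absolute values. The closure of the ring of such sums is therefore a field,
namely $E\langle w\rangle$. For a finite family $x_{i,a}\in E$, put
\[
h=\sum_{i,a}p^i[x_{i,a}w^a],\qquad h'=\sum_ip^i\Big[\sum_ax_{i,a}w^a\Big].
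\]
Then $|h'|_r=\max p^{-i}|x_{i,a}w^a|^r$, and $|h-h'|_r\le|h'|_r/p$ by
\eqref{add}. This proves the norm formula, and hence uniqueness. By \eqref{add}
again, any $f$ is within $\|f\|/p$ of some $h'$, hence of some $h$. Iterating
gives the expansion.
\end{proof}

\subsection{The stabilizer of a value}
Fixing an element of $L$ can add a dimension to the span of the slopes of the
invariant functions. The next proposition says that fixing an element of
$\Omega$ adds nothing.

\begin{prop}\label{stab}
Let $\theta:B_J\to\Omega$ be the quotient by a maximal ideal $(p-[a])$, and let
$\theta[\varepsilon]=1$ with $\varepsilon\ne1$. Let $C$ be an algebraically
closed subfield containing $a$ and $\varepsilon$. Let $w\in L$, and put
\[
H=\{g\in\Aut_C:\ \theta[gw]=\theta[w]\}.
\]
If $0\ne f\in B_J$ is fixed by $H$, then its slopes lie in $v(C^\times)$.
\end{prop}

\begin{proof}
1) Since $H\supset\Aut_{C\langle w\rangle}$, we have
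$f\in B_{C\langle w\rangle,J}$ by \ref{inv}. If $|w-c|\in|C|$ for all $c\in C$,
then $C\langle w\rangle$ has the same value group as $C$, and we are done.

2) Suppose that $|w|\notin|C|$. Expand $f=\sum f_i[w^i]$, $i\in\Z[1/p]$, as in
\ref{exp}. By \eqref{add} we have $|\varepsilon-1|<1$, so \ref{aut}~b) gives
$g\in\Aut_C$ with $gw=\varepsilon w$. This $g$ lies in $H$, whence
$f_i[\varepsilon^i]=f_i$. As $\varepsilon$ is not a root of unity,
$f=f_0\in B_{C,J}$.

3) In the remaining case, $w=c(1+u)$ with $c\in C^\times$, $|u|<1$ and
$|u|\notin|C|$. Choose $w'$ with $\theta[w']=\theta[w]-\theta[c]$. Since
$\Aut_C$ preserves $\ker\theta$, replacing $w$ by $w'$ does not change $H$. By
2), it is enough to show that $|w'|\notin|C|$.

Let $r$ be the radius of $p-[a]$. The group $\Lambda=|C^\times|^r$ is divisible
and contains $p^{-1}$. Put $\eta_j=\theta[1+u^{1/p^j}]-1$. For large $j$,
\eqref{add} gives $|\eta_j|=|u|^{r/p^j}\notin\Lambda$. If
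$|\eta_j|\notin\Lambda$, the terms of
$\eta_{j-1}=\sum_{l=1}^p\binom pl\eta_j^l$ have distinct absolute values, none
of them in $\Lambda$. By descending induction $|\eta_0|\notin\Lambda$. Hence
$|w'|^r=|c|^r|\eta_0|\notin\Lambda$.
\end{proof}

\section{An existence theorem for fixed vectors of Frobenius}\label{s3}

\subsection{Degrees}\label{deg}
A \emph{$\varphi$-module} is a finite free $\sB$-module $N$ with a bijective
$\varphi$-semilinear map $\Phi$. In coordinates, $\Phi(\xi)=A\varphi(\xi)$ with
$A\in GL_n(\sB)$. The integer $\deg N=-\ord\det A$ is independent of the basis
and additive in exact sequences. We write $\sB(m)$ for $\sB$ with
$\Phi=p^{-m}\varphi$; it has degree $m$.

\smallskip
$\bullet$ Let $N\to N'$ be an injection of $\varphi$-modules of the same rank
$n$, with matrix $U$. Then $A'\varphi(U)=UA$. By \ref{basic}~c) applied to
$\det U$, the module $B_J^n/UB_J^n$ has length $\deg N'-\deg N$ for
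$J=[r,qr]$ and suitable arbitrarily small $r$. Moreover
\begin{equation}\label{ineq}
\deg N\le\deg N',\quad\text{with equality only if }N=N'.
\end{equation}

$\bullet$ Suppose that $A\in GL_n(B_{(0,qr]})$, and let $J=[r,qr]$. If
$\xi\in B_J^n$ satisfies $\xi=A\varphi(\xi)$ in $B_{[r,r]}^n$, then $\xi$
extends to a fixed vector of $\Phi$. Indeed, by $B_1)$ the equation extends
$\xi$ successively to $J/q$, $J/q^2$, and so on.

\subsection{The existence theorem}

\begin{thm}\label{fixed}
Let $N$ be a $\varphi$-module of rank $n\ge1$ and degree $0$ which embeds in
$\sB(m)^n$ for some $m$. Then $N^{\Phi=1}\ne0$.
\end{thm}

\begin{proof}
By \eqref{ineq} we may assume $m\ge1$. Put $d=mn$.

\smallskip
1) \emph{The conditions to be met.} Let $U$ be the matrix of the embedding, and
choose $J=[r,qr]$ as in \ref{deg}. It is enough to find a nonzero
$y\in UB_J^n$ with $\varphi y=p^my$ in $B^n_{[r,r]}$, because $U^{-1}y$ then
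extends to a fixed vector. Choose a composition series
\[
UB_J^n=Q_0\subset Q_1\subset\dots\subset Q_d=B_J^n,
\]
and let $e_i\in Q_i$ generate $Q_i/Q_{i-1}$. Let $(p-[a])$ be the annihilator
of $Q_1/Q_0$, and take $\theta$ and $\varepsilon$ for this ideal as in
\ref{stab}. Choose a small algebraically closed subfield $C$ containing $a$ and
$\varepsilon$, such that $U$ and the $e_i$ have entries in $B_{C,J}$.

\smallskip
2) \emph{A generic eigenvector.} Let $(\alpha_i)_{i\in\Z}$ be a strictly convex
sequence of positive real numbers with $\alpha_{i+m}=\alpha_i/q$. These are open
conditions on $(\alpha_0,\dots,\alpha_{m-1})$, and $\alpha_i=q^{-i/m}$ satisfies
them. The series
\[
f=\sum_{i\in\Z}p^i[z^{\alpha_i}]
\]
converges on every compact interval, and $\varphi f=p^mf$. By strict convexity,
each $\alpha_i$ is a slope of $s\mapsto\min_i(i+s\alpha_i)$ on $(0,\infty)$.
Replacing $s$ by $qs$ divides the slope by $q$. So the slopes of $f$ on $J$ have
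the same $\Q$-span as $\alpha_0,\dots,\alpha_{m-1}$.

Since $v(C^\times)$ is countable, we can choose $n$ such series whose $d$
parameters are $\Q$-linearly independent modulo $v(C^\times)$. Let
$x\in B_J^n$ be the vector with these coordinates.

\smallskip
3) \emph{Moving it.} Every residue class modulo a maximal ideal of $B_J$ has a
Teichm\"uller representative. Descending the composition series, we find
$w_d,\dots,w_1\in L$ with
\[
x\equiv[w_1]e_1+\dots+[w_d]e_d\pmod{Q_0}.
\]
Put $C'=C\langle w_2,\dots,w_d\rangle^a$. The space
$v(C'^\times)/v(C^\times)$ has dimension at most $d-1$, so some coordinate of
$x$ has a slope outside $v(C'^\times)$. By \ref{stab}, there is
$g\in\Aut_{C'}$ with $\theta[gw_1]=\theta[w_1]$ and $gx\ne x$. Since $g$
preserves $Q_0$,
\[
gx-x\equiv([gw_1]-[w_1])e_1\equiv0\pmod{Q_0}.
\]
Since $g$ commutes with $\varphi$, we can take $y=gx-x$.
\end{proof}

\begin{cor}\label{space}
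Let $N$ be a $\varphi$-module of rank $n\ge1$ which embeds in some $\sB(m)^n$,
and put $h=n!$. There is an integer $\mu$ such that the fixed vectors of
$p^\mu\Phi^h$ form a nonzero finite-dimensional $\Q_p$-vector space.
\end{cor}

\begin{proof}
Regard $N$ as a $\varphi^h$-module. By a submodule we mean a finitely generated
$\sB$-submodule $N_1$ with $\Phi^hN_1=N_1$. It is free by $B_3)$. If it has rank
$j$, a coordinate projection embeds it in $\sB(hm)^j$. By \eqref{ineq}, the
ratio $\deg/\rk$ therefore has a maximum $\mu$ on nonzero submodules.

Among the submodules of ratio $\mu$, let $N_1$ and $N_2$ have the largest rank.
The exact sequence
\[
0\to N_1\cap N_2\to N_1\oplus N_2\to N_1+N_2\to0
\]
splits over $\sB$, so $N_1\cap N_2$ is a submodule. By additivity of the degree,
$N_1+N_2$ has ratio $\mu$. It then has the same rank as $N_1$ and $N_2$, and
\eqref{ineq} gives $N_1=N_2$. Taking $N_2=\Phi N_1$, we see that $N_1$ is a
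$\varphi$-module. Its degree for $\Phi^h$ is thus divisible by $h$, and $\mu$ is
an integer.

Now replace $\Phi^h$ by $p^\mu\Phi^h$. All submodules have degree $\le0$, and
$N_1$ has degree $0$. By \ref{fixed} there is a nonzero fixed vector. Let
$\xi_1,\dots,\xi_j$ be a maximal $\sB$-linearly independent family of fixed
vectors. They span a submodule $N_0$ of degree $0$. For any fixed vector $\xi$,
\eqref{ineq} gives $N_0+\sB\xi=N_0$. So $\xi=\sum f_i\xi_i$, and the $f_i$ lie
in $\Q_{q^h}$ by \ref{basic}~b).
\end{proof}

\section{Bounded ramification}\label{s4}

\subsection{Automorphisms which move $z$ slightly}
Let $\sI$ be the absolute Galois group of $\bar k((z))$, and $\sI^\beta$ its
ramification subgroups in the upper numbering \cite[IV]{Se}. Put
$C_0=\bar k\langle z\rangle^a$ and $\Aut_z=\Aut_{\bar k\langle z\rangle}$. By
\ref{aut}~a), we have $\Aut_z/\Aut_{C_0}=\sI$. For $b>0$, the set
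\[
H_b=\{g\in\Aut_{\bar k}:\ v(gz/z-1)>b\}
\]
is a group containing $\Aut_z$.

\begin{prop}\label{bounded}
Let $H$ be a normal subgroup of $H_b$ containing $\Aut_{C_0}$, and let
$\beta>b$ be irrational.

a) If $v(u)>\beta$, some element of $H$ sends $z$ to $z(1+u)$.

b) The closure of the image of $H\cap\Aut_z$ in $\sI$ contains $\sI^\beta$.
\end{prop}

\begin{proof}
By \ref{aut}~b) there is $h\in H_b$ with $hz=z+z^{1+\beta}$. Put $C_1=hC_0$.
Its value group is $\Q$, and $\Aut_{C_1}\subset H$ because $H$ is normal. Since
$v(z-hz)$ is irrational, $d(z,C_1)=|z|^{1+\beta}$. So a) follows from
\ref{aut}~b).

For b), let $\bar k((y))\subset L$ be a Galois extension of $\bar k((z))$, of
degree $e$ and with group $\Gamma$. Let $P(z,Y)$ be the Eisenstein polynomial of
$y$, and put $y'=hy\in C_1$. Then $P(hz,y')=0$. In $P(z,y')-P(hz,y')$ the
constant term of $P$ dominates, so
\[
\sum_{\gamma\in\Gamma}v(y'-\gamma y)=v(P(z,y'))=1+\beta .
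\]
Keeping $y'$ fixed, replace $y$ by a conjugate closest to $y'$. Put
$t=e\,v(y'/y-1)$ and $i(\gamma)=e\,v(\gamma y/y-1)$. The equality becomes
\[
\frac1e\sum_{\gamma\in\Gamma}\min(t,i(\gamma))=\beta .
\]
The left side is the Herbrand function at $t$. Hence $t$ is irrational, and
$\Gamma^\beta=\{\gamma:i(\gamma)>t\}$. The irrationality of $t$ also gives
$d(y,C_1)=|y-y'|$.

For $\gamma\in\Gamma^\beta$ we thus have $|\gamma y-y|<d(y,C_1)$. By
\ref{aut}~b), some $g\in\Aut_{C_1}$ sends $y$ to $\gamma y$. By continuity $g$
agrees with $\gamma$ on $\bar k((y))$, so $g\in H\cap\Aut_z$. This holds for
every finite Galois extension, which proves b).
\end{proof}

\subsection{Finiteness}
Let $u_1<\dots<u_j$ be the upper breaks of a cyclic extension of degree $p^j$ of
a field $\bar k((y))$. By Artin--Schreier--Witt theory,
$u_i=\max_{l<i}p^{i-1-l}m_l$, where the $m_l$ are the pole orders of a reduced
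Witt vector defining the extension (\cite{Ga}, \cite[Thm.~2.3]{EK}). In
particular $u_j\ge p^{j-1}u_1$.

\begin{prop}\label{sen}
A continuous representation $\sI\to GL_n(\Q_p)$ which is trivial on some
$\sI^\beta$ has finite image.
\end{prop}

\begin{proof}
Choose a stable lattice. Let $\Gamma(j)$ be the group of elements of the image
which are congruent to $1$ modulo $p^j$, and let $F_j$ be its fixed field. We
give $\Gamma(j)$ the upper numbering relative to $F_j$. The pro-$p$-group
$\Gamma=\Gamma(2)$ is torsion-free. Suppose that it is not trivial, and put
\[
b=\sup\{u:\Gamma^u\ne1\}\in[1,\infty),\qquad b_j=\psi_{F_j/F_2}(b),
\]
where $\psi$ is the inverse Herbrand function. For $u<b$ the group $\Gamma^u$ is
infinite. By dominated convergence,
\begin{equation}\label{zero}
\frac{b_j}{[F_j:F_2]}=\int_0^b\frac{du}{\#\Gal(F_j/F_2)^u}\longrightarrow0 .
\end{equation}

On the other hand, $\Gamma(j)^u=1$ for $u>b_j$. Write the elements of
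$\Gamma(j)$ as $1+p^jX$. Each entry of $X$ defines a character
$\Gamma(j)\to\Z/p^j$, and the reductions of these characters modulo $p$ cut out
$F_{j+1}$. A character with nonzero reduction defines a cyclic extension of
$F_j$ of degree $p^j$ with $u_j\le b_j$, hence with $u_1\le p^{1-j}b_j$. So all
upper breaks of $F_{j+1}/F_j$ are at most $p^{1-j}b_j$, and
\[
b_{j+1}=\psi_{F_{j+1}/F_j}(b_j)\ge[F_{j+1}:F_j]\,(1-p^{1-j})\,b_j .
\]
Since $\prod_{j\ge2}(1-p^{1-j})>0$, this contradicts \eqref{zero}.
\end{proof}

\section{The differential setting}\label{s5}

\subsection{Passage to $\sB$}
In this section $K=W(k)[1/p]$. A \emph{$(\varphi,D)$-module} is a differential
module $M$ over $\sR$ with a $\varphi$-semilinear map $\Phi$, whose matrix $A$
is invertible, such that $D\Phi=q\Phi D$. Replacing $(q,\Phi)$ by
$(q^h,p^\mu\Phi^h)$ gives another such structure. We fix a basis of $M$, and
write $n$ for its rank.

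Put $Z=[z]$, $\breve K=W(\bar k)[1/p]$ and $T_J=B_{\bar k\langle z\rangle,J}$.
By \ref{exp}, $T_J$ is the ring of convergent series
$\sum_{a\in\Z[1/p]}c_aZ^a$ over $\breve K$, with the norms $\max|c_a|p^{-ra}$.
So $z\mapsto Z$ embeds $\sR$ in $\sB$, compatibly with $\varphi$, and
$M\otimes_\sR\sB$ is a $\varphi$-module.

\begin{lemma}\label{twist}
The $\varphi$-module $M\otimes_\sR\sB$ embeds in $\sB(m)^n$ for some $m$.
\end{lemma}

\begin{proof}
We need a matrix $U$ with $\det U\ne0$ and $U=p^{-m}\varphi(U)A^{-1}$. Choose
$r$ such that $A^{\pm1}$ converge on $(0,qr]$. For a large integer $c$, there is
an integer $m$ such that
\[
p^{m-(q-1)rc}\,|A^{-1}|_r<1,\qquad p^{-m+(q-1)rc/q}\,|A|_{r/q}<1 .
\]
Split a matrix $W$ over $T_{[r,r]}$ as $W^++W^-$, with exponents $\ge c$ and
$<c$ respectively. Put $X=Z^c+W^+$ and $Y=Z^c-W^-$, where $Z^c$ is a scalar
matrix. Then $X$ converges on $[r,\infty)$, $Y$ converges on $(0,r]$, and
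\[
|\varphi X|_r\le p^{-(q-1)rc}|X|_r,\qquad
|\varphi^{-1}Y|_r\le p^{(q-1)rc/q}|Y|_r .
\]
By these estimates the affine map
\[
W\longmapsto p^{-m}\varphi(X)A^{-1}-p^m\varphi^{-1}(YA)
\]
is a contraction, and its fixed point satisfies $|W|_r<|Z^c|_r$.

For this $W$, put $U=X+p^m\varphi^{-1}(YA)$. It converges on $[r,qr]$. Since
$X-Y=W$, the required equation holds on $[r,r]$, and it extends $U$ to $(0,qr]$
as in \ref{deg}. Finally $|U-Z^c|_r<|Z^c|_r$, so $\det U\ne0$.
\end{proof}

\subsection{The Taylor action}\label{taylor}
Put $S=(M\otimes_\sR\sB)^{\Phi=1}$. The group $\Aut_z$ acts on $S$ through its
action on $\sB$. \emph{Assume that $S$ is finite-dimensional over $\Q_p$.}

\smallskip
$\bullet$ Choose $r$ such that $A^{\pm1}$, the matrix of $D$ and all vectors of
$S$ are defined on $(0,qr]$. Put $J=[r,qr]$. Let $\sR_J\subset T_J$ be the ring
of series over $\breve K$ with integer exponents, and let $M_J=\sR_J^n$ be the
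corresponding differential module. By \ref{deg},
\begin{equation}\label{S}
S=\{\xi\in M_J\otimes_{\sR_J}B_J:\ \Phi\xi=\xi\text{ on }[r,r]\}.
\end{equation}

$\bullet$ Let $c\ge1$ bound the norm of the matrix of $D$, and hence the
operator norm of $D$ on $M_J$. By \ref{basic}~a), there is $b$ such that
$\|[1+u]-1\|\le p^{-2}c^{-1}$ whenever $v(u)>b$. For $g\in H_b$, put
$\lambda_g=\log[gz/z]\in B_J$, and define
\begin{equation}\label{star}
g*(x\otimes f)=\sum_{l\ge0}D^lx\otimes\frac{\lambda_g^l}{l!}\,g(f)
\qquad(x\in M_J,\ f\in B_J).
\end{equation}
The series converges. For $f\in\sR_J$ we have
$g(f)=\sum D^l(f)\lambda_g^l/l!$, as one checks on monomials. By the Leibniz
rule, \eqref{star} therefore defines a continuous map on
$M_J\otimes_{\sR_J}B_J$. It is an action of $H_b$, because
$\lambda_{gh}=\lambda_g+g(\lambda_h)$.

\smallskip
$\bullet$ The same formula makes sense at the two ends of $J$. There it commutes
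with $\Phi$, because $\varphi(\lambda_g)=q\lambda_g$ and $D\Phi=q\Phi D$. By
\eqref{S}, \emph{the group $H_b$ acts on $S$}. This extends the action of
$\Aut_z$, on which $\lambda_g=0$.

\subsection{Finite monodromy and horizontal sections}

\begin{prop}\label{hor}
Let $M$ be a $(\varphi,D)$-module for which $S$ is finite-dimensional.

a) The group $\Aut_z$ acts on $S$ through the quotient of $\sI$ by an open
subgroup.

b) If $S^\sI\ne0$, then $M$ has a nonzero horizontal section.
\end{prop}

\begin{proof}
Let $H\triangleleft H_b$ be the kernel of the action on $S$.

\smallskip
1) \emph{The space $S$ is defined over $C_0$.} Choose a small algebraically
closed subfield $C\supset C_0$ with $S\subset B_{C,J}^n$. Then $H$ contains
$\Aut_C$. Being normal, it contains $\Aut_{hC}$ for all $h\in\Aut_{C_0}$.

Let $x,t\in L$ with $|t|<d(x,C_0)$ and $|t|\notin|C|$. Since $d(t,C)=|t|$, one
of $x$ and $x+t$ is at distance at least $|t|$ from $C$. By \ref{aut}~b), both
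have the form $h^{-1}x$ with $h\in\Aut_{C_0}$. So $d(x,hC)\ge|t|$ for some such
$h$, and \ref{aut}~c) gives
\[
\sup\{|gx-x|:\ g\in H\cap\Aut_{C_0}\}\ge|t| .
\]
As $|C|$ is countable, $|t|$ can be arbitrarily close to $d(x,C_0)$. Hence
\ref{inv} applies to $H\cap\Aut_{C_0}$, and gives $S\subset B_{C_0,J}^n$.

\smallskip
2) \emph{Proof of a).} By 1), $H\supset\Aut_{C_0}$, and $S$ is a representation
of $\sI$. It is continuous, since $\sI$ acts continuously on $B_{C_0,J}$ by
\ref{basic}~a). Fix an irrational $\beta>b$. The representation is trivial on
$\sI^\beta$ by \ref{bounded}~b). It has finite image by \ref{sen}.

\smallskip
3) \emph{Differentiating the action.} Let $0\ne\xi\in S^\sI$. By \ref{inv},
$\xi\in T_J^n$. Write $\xi=\sum_aZ^a\xi_a$, with $a\in\Z[1/p]\cap[0,1)$ and
$\xi_a\in M_J$.

Choose $u$ with $v(u)>\beta$ irrational. Put $E=\bar k\langle u\rangle$ and
$\lambda=\log[1+u]$, a nonzero element of $B_{E,J}$. By \ref{bounded}~a), for
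each $j\ge0$ there is $g_j\in H$ with $g_jz=z(1+u)^{p^j}$. We have
\[
g_j*(Z^a\xi_a)=Z^a\,[(1+u)^{ap^j}]\,
\sum_{l\ge0}\frac{(p^j\lambda)^l}{l!}D^l\xi_a .
\]
Expand this in powers of $Z$ with coefficients in $B_{E,J}$, as in \ref{exp}.
Only exponents in $a+\Z$ occur. Since $g_j*\xi=\xi$, the uniqueness of the
expansion shows that each $Z^a\xi_a$ is fixed by $g_j$. For fixed $a$ and large
$j$, we have $[(1+u)^{ap^j}]=\exp(ap^j\lambda)$, and we obtain
\[
p^j\lambda\,(D+a)\xi_a=O(p^{2j}).
\]
Letting $j\to\infty$ gives $(D+a)\xi_a=0$.

\smallskip
4) \emph{Proof of b).} If $\xi_a\ne0$, then $|a|_p\le c$ by 3). So the exponents
of $\xi$ lie in $p^{-l}\Z$ for some $l$. If $l\ge1$, the equation
$\xi=A\varphi(\xi)$ shows that they lie in $p^{1-l}\Z$. Hence $\xi=\xi_0$, and
$D\xi=0$. The same equation shows that the Laurent series $\xi$ converges on
$(0,qr]$.

Since $K$ is discretely valued, there is a bounded $K$-linear form
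$\breve K\to K$ which does not kill all the coefficients of $\xi$. Applying it
to each coefficient gives a nonzero horizontal section of $M$.
\end{proof}

\section{The $p$-adic local monodromy theorem}\label{s6}

\subsection{Proof of Theorem \ref{mono}}
In steps 1) and 2), $K=K_0$ and $M$ is a nonzero $(\varphi,D)$-module.

\smallskip
1) \emph{Some $M\otimes\sR'$ has a nonzero horizontal section.} By \ref{twist}
and \ref{space}, we may assume that $S$ is nonzero and finite-dimensional. The
group $\sI$ is the inertia subgroup of $\Gal(F^{sep}/F)$. So \ref{hor}~a) gives
a finite Galois extension $F'\subset L$ of $F$ such that
$\sI'=\sI\cap\Gal(F^{sep}/F')$ acts trivially on $S$.

Regard $M'=M\otimes_\sR\sR'$ as a $(\varphi,D)$-module \emph{over $\sR$}. Its
Frobenius matrix is invertible because $F'/F$ is separable. The embedding
$\sR\to\sB$ sends $\sO^\dagger$ into the henselian ring $W^\dagger$. Hence
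\[
\sR'\otimes_\sR\sB=\bigoplus_{\tau:F'\to L}\sB\,\epsilon_\tau ,
\]
where the idempotents $\epsilon_\tau\in\sO'\otimes W^\dagger$ lift those of
$F'\otimes_FL$. By uniqueness of these lifts, $\varphi\epsilon_\tau=\epsilon_\tau$,
and $g\epsilon_\tau=\epsilon_{g\tau}$ for $g\in\Aut_z$.

The space of fixed vectors for $M'$ is therefore $\bigoplus_\tau\epsilon_\tau S$,
which is finite-dimensional. For $0\ne\xi\in S$, it contains the nonzero
$\sI$-invariant vector $\sum_{g\in\sI/\sI'}g(\epsilon_{\mathrm{id}}\xi)$. Now
apply \ref{hor}~b) to $M'$.

\smallskip
2) \emph{Induction on the rank.} The horizontal sections of $M'$ span a nonzero
trivial differential submodule over $\sR'$, stable under $\Phi$ and
$\Gal(F'/F)$. It descends to a submodule $M_1\subset M$ stable under $D$ and
$\Phi$. The quotient $M/M_1$ is finitely presented, hence free, and is a
$(\varphi,D)$-module of smaller rank. By induction, after enlarging $F'$, the
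module $M\otimes\sR'$ is an iterated extension of trivial modules.

A differential form over $\sR'$ is exact if its residue vanishes, and the residue
of $dz/z$ is the ramification index of $F'/F$. Hence $\sR'=D\sR'\oplus K'$. By
induction on the degree in $\log z$, the operator $D$ is surjective on
$\sR'[\log z]$. So the extensions split over $\sR'[\log z]$.

\smallskip
3) \emph{General coefficients.} Let $K$ and $M$ be as in \ref{mono}, and let
$M_0$ be $M$ regarded as a module over $\sR_{K_0}$. An isomorphism
$\varphi^*M\cong M$ is defined over a finite extension $K_1$ of $K_0$ containing
$K$ and $\sigma K$. Put $d=[K_1:K]=[K_1:\sigma K]$. Restricting scalars from
$K_1$ to $K_0$ gives $\varphi^*(M_0^d)\cong M_0^d$.

So 2) applies to $M_0^d$. For a suitable $F'$, the direct summand
\[
M_0\otimes_{\sR_{K_0}}\sR'_{K_0}[\log z]=M\otimes_{\sR_K}\sR'_K[\log z]
\]
is therefore generated by horizontal sections. By the usual wronskian argument,
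a $K'$-basis of these sections is a basis of the module. \qed

\subsection{The tannakian form}
Let $MCF$ be the category of differential modules over $\sR_{\bar K}$ which
admit a Frobenius structure. Let $\sU$ be the union of the rings
$\sR'\otimes_{K'}\bar K$ for $F'\subset F^{sep}$. It is a Galois extension of
$\sR_{\bar K}$ with group $\sI$. The group $\sI\times\bG_a$ acts on
$\sL=\sU[\log z]$, the second factor by translating $\log z$. Put
\[
V(M)=(M\otimes\sL)^{D=0}.
\]

A module has \emph{$p$-adic slope $0$} if, for all $\rho<1$ close to $1$, it has
a basis of solutions on the disc $|z-t|<\rho$ about a generic point $t$ of
absolute value $\rho$. This condition is preserved by sums, tensor products,
subquotients, and pull-back by $z\mapsto z^e$ with $p\nmid e$. The \emph{wild
subgroup} $G^{>0}$ of the tannakian group $G$ is the largest subgroup which acts
trivially on all objects of slope $0$.

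\begin{thm}\label{main}
The functor $V$ is a tensor equivalence from $MCF$ to
$\mathrm{Rep}_{\bar K}(\sI\times\bG_a)$. Thus $G=\sI\times\bG_a$. Moreover
$G^{>0}=\sP$.
\end{thm}

\begin{proof}
1) Call $M$ quasi-unipotent if $V(M)\otimes_{\bar K}\sL=M\otimes\sL$. These
modules form a category stable under sums, tensor products, duals and
subquotients, on which $V$ is an exact tensor functor. It is fully faithful,
because $M$ is the module of invariants of $V(M)\otimes\sL$. By \ref{mono},
every object of $MCF$ is quasi-unipotent.

It remains to realize each representation by an object of $MCF$. A
representation is a sum of tensor products $V_1\otimes V_2$, where $V_1$ factors
through a finite quotient of $\sI$ and $V_2$ is a Jordan block for $\bG_a$. Take
any $\sigma$ which lifts the $q$-Frobenius of $\bar k$. Then $\varphi$ extends to
$\sU$ and commutes with $\sI$.

By Galois descent, $V_1$ comes from $(V_1\otimes\sU)^\sI$. It has a model over a
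number field, on which some power $\sigma^h$ is trivial, and then
$1\otimes\varphi^h$ is a Frobenius structure. The block $V_2$ comes from the
module of polynomials in $\log z$ of degree less than $\dim V_2$, with
$\varphi(\log z)=q\log z$. This proves the first assertion.

\smallskip
2) We show that $M$ has slope $0$ if and only if $\sP$ acts trivially on $V(M)$.
If $\sP$ acts trivially, $M$ has a basis of solutions in
$\sR_{\bar K}[z^{1/e},\log z]$ with $p\nmid e$. These converge on the generic
discs.

Conversely, suppose that $M$ has slope $0$ and that $\sP$ acts nontrivially.
After semisimplification and a tame pull-back, the image of $G$ is a nontrivial
finite $p$-group. Its representations all occur in sums of tensor powers of
$V(M)$. Applying this to the regular representation of a quotient $\Z/p$, we
find an Artin--Schreier algebra
\[
\sR_{\bar K}[y]/(y^p-y-f)
\]
of slope $0$. Here $f$ is a polynomial in $z^{-1}$ with integral coefficients,
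with unit leading coefficient, and of degree $d$ prime to $p$.

On a generic disc over an algebraically closed field, the horizontal sections of
this algebra form a reduced algebra of dimension $p$ over the constants. So the
covering splits, and $y^p-y=f$ has an analytic solution $y$ on the disc. There
we have $|f|=|Df|=\rho^{-d}$ and $|y|=\rho^{-d/p}$. Cauchy's inequality gives
$|Dy(t)|\le\rho^{-d/p}$. For $\rho$ close to $1$ we have $|py^{p-1}|<1$, and this
contradicts the identity $(py^{p-1}-1)Dy=Df$.
\end{proof}

\begin{rem}
Andr\'e complements this theorem by identifying the whole slope filtration of $G$
with the ramification filtration of $\sP$ \cite[7.1.2]{An}. As there, this
follows from \ref{main} and the comparison of irregularity with the Swan
conductor due to Matsuda and Tsuzuki \cite{Ma,T2}, which we have not reproved.
\end{rem}

\end{document}
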